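\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\newcommand{\pe}{{\langle P_e\rangle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\gap}{\mathit{gap}}

\title{The noise behind an error: a short proof of the ``waterslide'' bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A message-passing decoder that runs for a limited time must decide each
message bit from a limited number of channel outputs. Sahai and Grover
turned this observation into lower bounds on the probability of bit error
that hold for every code on the binary symmetric and Gaussian channels.
Their proof uses typical sets, tail estimates and convexity calculations,
worked out separately for each channel.

This paper proves the same bounds, for both channels at once, from Fano's
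inequality and one inequality of Jensen type. The idea is to condition on an
error in a randomly chosen bit and look at the average noise power in that
bit's neighborhood. The argument also improves the bounds and removes a side
condition from the Gaussian one. As an application, we revisit how the
neighborhood size scales with the gap to capacity.
\end{abstract}

\section{Introduction}

Over short distances, decoding can consume as much power as transmission.
Lower bounds on decoding effort therefore matter for the same reason that
capacity does. For a parallel message-passing decoder, a natural measure of
effort is the number $n$ of channel outputs that can influence the decision
on one message bit. With bounded connectivity, reaching $n$ outputs takes at
least on the order of $\log n$ iterations, and each iteration costs energy.

In \cite{SG}, Sahai and Grover bound the probability of bit error from below
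in terms of $n$ and the rate, with no assumption on the code. These local
sphere-packing bounds, Theorems 1 and 2 of \cite{SG}, are the main result of
that paper and the source of its ``waterslide'' curves. The proof follows
the classical plan of \cite{Haroutunian, Blahut}: run the code over a test
channel whose capacity is below the rate, and transfer the resulting errors
to the true channel. The transfer is done for each bit and each message
separately, using a typical set and a Chernoff bound. The outcome must then
be shown to be convex so that it can be averaged. In all there are three
tail estimates and three convexity checks. One of the checks involves the
second derivative of an expression in the Lambert $W$ function and succeeds
only under a side condition. The bounds are quoted without a new proof in
\cite{Green, GWS}, and we know of no other derivation.

In \cite{AtarMerhav}, Atar and Merhav compare the error probabilities of a
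code on two channels using R\'enyi divergence. This avoids typical sets, at
the cost of evaluating a family of divergences and optimizing over their
order. A different tradition conditions on the event of interest.
Csisz\'ar \cite{Csiszar} uses this for Sanov-type bounds and Marton
\cite{Marton} for the blowing-up lemma. In \cite{GuEffros, TyagiWatanabe},
strong converses are obtained by conditioning on correct decoding.

In this paper, we keep the test channel of \cite{SG} and its focus on the
noise within a neighborhood, and replace the transfer step. The bit is
chosen at random at the outset, so there is a single error event and no
convexity check is needed. We then condition on that event. Jensen's
inequality, used as it commonly is in large-deviations lower bounds
\cite{DS}, bounds the probability of error at {\em every} noise level in
terms of one number $v$, the conditional noise power. Read at the true noise
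level, this is the desired bound. Read at the level $v$ itself, it says that
$v$ cannot be large, because no probability exceeds one. No tail estimate is
needed and there is no parameter to tune. The tools are old; the
contribution is to notice that these two readings of one inequality do all
the work.

Section~\ref{sec:model} gives the model. Section~\ref{sec:bounds} states the
bounds and checks that they contain those of \cite{SG}.
Section~\ref{sec:gap} applies them near capacity, and
Section~\ref{sec:conclusions} concludes. The entire proof of the main
bounds is in Appendix~\ref{app:main}.

\section{Decoding from a neighborhood} \label{sec:model}

The message $\mathbf{B}=(B_1,\ldots,B_k)$ consists of independent uniform
bits. All randomness used by the encoder and decoder, shared or not, is
collected in a variable $U$ that is independent of $\mathbf{B}$. The
codeword $(X_1,\ldots,X_m)$ is a function of $(\mathbf{B},U)$, and the rate
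is $R=k/m$. The channel outputs are $Y_j=X_j+Z_j$, where the noise samples
$Z_j$ are iid and independent of $(\mathbf{B},U)$.

We index both families of channels by the {\em noise power} $a=\E[Z_j^2]$.
Write $f_a$ for the mass function or density of the noise, $C(a)$ for the
capacity in bits, and $D(a\|b)$ for the KL divergence of $f_a$ from $f_b$ in
nats.
\begin{itemize}
\item For the binary symmetric channel (BSC), addition is modulo $2$ and $a$
is the crossover probability. With $h_b$ the binary entropy function in
bits,
\[
C(a)=1-h_b(a), \qquad D(a\|b)=a\ln\frac{a}{b}+(1-a)\ln\frac{1-a}{1-b}.
\]
\item For the AWGN channel, the noise is $\mathcal{N}(0,a)$ and the input
satisfies $\frac1m\sum_j\E[X_j^2]\leq P_T$. Here
\[
C(a)=\frac12\log_2\left(1+\frac{P_T}{a}\right), \qquad
D(a\|b)=\frac12\left(\frac{a}{b}-1-\ln\frac{a}{b}\right).
\]
\end{itemize}
The two families share one feature: {\bf $\ln f_a(z)$ is an affine function
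of $z^2$.} For the BSC this holds because $z\in\{0,1\}$.

The estimate $\widehat{B}_i$ is a function of $U$ and of the outputs in a
fixed set of at most $n$ positions, the {\em neighborhood} of bit $i$, where
$1\leq n\leq m$. Nothing else is assumed about the decoder, so the iterative
decoders of \cite{SG} are included. By adding positions that are ignored, we
take every neighborhood to have size exactly $n$.

The encoder and decoder stay fixed when the noise power is varied. The
average probability of bit error at noise power $a$ is
$\pe_a=\frac1k\sum_i\Pr_a(\widehat{B}_i\neq B_i)$. The true channel has
noise power $p>0$, with $p<\frac12$ for the BSC.

\section{Lower bounds on the probability of error} \label{sec:bounds}

\subsection{The bounds}

A {\em test channel} is a noise power $g\geq p$ with $C(g)<R$, and with
$g\leq\frac12$ in the case of the BSC. In both theorems, $g$ is any test
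channel, and $q$ and $L$ are any numbers satisfying
\begin{equation} \label{eq:q}
0<q\leq h_b^{-1}\left(1-\frac{C(g)}{R}\right), \qquad L=\ln\frac1q,
\end{equation}
where $h_b^{-1}$ takes values in $[0,\frac12]$.

\begin{theorem} \label{thm:bsc}
For the BSC,
\begin{equation} \label{eq:bsc}
\pe_p\;\geq\; q\,e^{-nD(g\|p)}
\left(\frac{p(1-g)}{g(1-p)}\right)^{\sqrt{nL/K(g)}},
\end{equation}
where $K(g)=\inf_{0<\eta<1-g}D(g+\eta\|g)/\eta^2$, which is at least $2$ by
Pinsker's inequality.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\begin{theorem} \label{thm:awgn}
For the AWGN channel,
\begin{equation} \label{eq:awgn}
\pe_p\;\geq\; q\exp\left(-nD(g\|p)-\frac{nx^*}{2}
\left(\frac{g}{p}-1\right)\right),
\end{equation}
where $x^*$ is the positive solution of $x-\ln(1+x)=2L/n$. Moreover,
\begin{equation} \label{eq:xstar}
\frac{nx^*}{2}\leq\sqrt{nL}+L.
\end{equation}
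\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{Recovering the waterslide bounds}

Let $y=h_b^{-1}(1-C(g)/R)$. In our notation,\footnote{The Gaussian noise
powers $p$ and $g$ are called $\sigma_P^2$ and $\sigma_G^2$ in \cite{SG}.
The BSC bound is written there in base $2$, which does not change its
value.} Theorem 1 of \cite{SG} says that for the BSC and every test
channel,\footnote{The condition $g\geq p$ is used in the proofs of \cite{SG}
but left implicit in the statements. It is automatic when $R\leq C(p)$, the
case of interest there, and it cannot be dropped when $R>C(p)$. To see this
for the BSC, let $y_0$ be the value of $y$ at $g=p$ and take
$g=p-\sqrt{2p(1-p)\ln(2/y_0)/n}$. Since $K(g)\leq 1/(2g(1-g))$, the right
side of \eqref{eq:sg1} has lower limit at least $1$ as $n\to\infty$, whereas
guessing achieves $\frac12$.}
\begin{equation} \label{eq:sg1}
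\pe_p\geq\frac{y}{2}\,e^{-nD(g\|p)}
\left(\frac{p(1-g)}{g(1-p)}\right)^{\epsilon\sqrt n},
\qquad \epsilon=\sqrt{\frac{\ln(2/y)}{K(g)}}.
\end{equation}
Theorem 2 of \cite{SG} gives two bounds for the AWGN channel:
\begin{align}
\pe_p&\geq\frac{y}{2}\exp\left(-nD(g\|p)
-\sqrt n\left(\frac32+2\ln\frac2y\right)\left(\frac gp-1\right)\right),
\label{eq:sg2}\\
\pe_p&\geq\frac{y}{2}\exp\left(-nD(g\|p)
-\frac{\phi(n,y)}{2}\left(\frac gp-1\right)\right). \label{eq:sg3}
\end{align}
Here $\phi(n,y)=-n\left(W_L(-e^{-1}(y/2)^{2/n})+1\right)$, and $W_L(s)$ is
the solution $w\leq-1$ of $we^w=s$. The bound \eqref{eq:sg3} is claimed in
\cite{SG} only when $g/p$ exceeds a certain threshold $\mu(n)$.

All three follow by taking $q=y/2$, so that $L=\ln(2/y)$.
\begin{itemize}
\item The bound \eqref{eq:bsc} is then exactly \eqref{eq:sg1}.
\item The equation for $x^*$ says that $w=-(1+x^*)$ satisfies
$we^w=-e^{-1}q^{2/n}$. Thus $nx^*=\phi(n,y)$, and \eqref{eq:awgn} is exactly
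\eqref{eq:sg3}, with no threshold.
\item Since $\sqrt L\leq\frac14+L$, we have
$\sqrt{nL}+L\leq\sqrt n(\frac14+2L)$. So \eqref{eq:awgn} and
\eqref{eq:xstar} imply \eqref{eq:sg2}.
\end{itemize}
Taking $q=y$ instead improves each of the three bounds by at least a factor
of two.

\section{The gap to capacity} \label{sec:gap}

Nothing in this section is needed for the bounds above. Fix the true channel
and let $\gap=C(p)-R$ decrease to zero. As in \cite{SG}, we ask how fast $n$
must grow if the probability of error is to fall like a power of the gap.

\begin{theorem} \label{thm:gap}
Fix $\beta>0$ and suppose that $\pe_p\leq\gap^\beta$. Then for both
channels, as $\gap\to0$:
\begin{itemize}
\item If $\beta>1$, then $n=\Omega\left(\ln(1/\gap)/\gap^2\right)$.
\item If $\beta\leq1$, then
$n=\Omega\left(\gap^{-2\beta}/\ln^3(1/\gap)\right)$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gaplower}.
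\end{IEEEproof}

For $\beta>1$, this is Theorem 4 of \cite{SG} for the BSC, and it improves
that theorem by a logarithmic factor for the AWGN channel. For $\beta\leq1$,
the calculation in \cite{SG} gives growth of order $\gap^{-2r}$, up to
logarithms, for each $r<\beta$. Theorem~\ref{thm:gap} implies this too.
The statement in \cite{SG} goes on to the endpoint $r=\beta$, asserting
$n=\Omega(\gap^{-2\beta})$ for the AWGN channel and an extra factor of
$\log(1/\gap)$ for the BSC. The next result shows that this endpoint claim
does not hold, so some logarithmic loss in Theorem~\ref{thm:gap} is
unavoidable.

\begin{theorem} \label{thm:upper}
For both channels and each $0<\beta\leq1$, there are codes with $\gap\to0$,
$\pe_p=\gap^\beta$ and $n=O\left(\gap^{-2\beta}/\ln(1/\gap)\right)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:gapupper}.
\end{IEEEproof}

\section{Conclusions and open questions} \label{sec:conclusions}

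The waterslide bounds rest on two facts. A code used above capacity makes
errors often, and an event that happens often cannot be accompanied by very
unusual noise. The second fact is the inequality $nD(v\|g)\leq L$ of
Appendix~\ref{app:main}. The constant $K(g)$ and the Lambert function are
two ways of solving it for $v$.

Two questions remain. For $\beta\leq1$, Theorems~\ref{thm:gap} and
\ref{thm:upper} differ by a factor of $\ln^2(1/\gap)$, and we do not know
the correct order. Also, our Gaussian test channels change only the variance
of the noise. As pointed out in \cite{SG}, noise that is correlated with the
codeword might give a better bound.

\appendices

\section{Proof of Theorems~\ref{thm:bsc} and \ref{thm:awgn}: lower bounds on
$\pe_p$} \label{app:main}

We start from the fact that errors are frequent on the test channel. This is
Shannon's converse for bit errors \cite{Shannon}, which is also the starting
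point of \cite{SG}. Its proof is given after the main argument.

\begin{lemma} \label{lem:fano}
With $g$ and $q$ as in \eqref{eq:q}, $\pe_g\geq q$.
\end{lemma}

\subsection{The main argument}

Choose an index $J$ uniformly from $\{1,\ldots,k\}$, independently of
everything else. Let $\err$ be the event $\widehat{B}_J\neq B_J$, so that
$\Pr_a(\err)=\pe_a$. Let $N_1,\ldots,N_n$ be the noise samples in the
neighborhood of bit $J$. At noise power $a$, they are iid with law $f_a$
given $(J,\mathbf{B},U)$. Together with $(J,\mathbf{B},U)$ they determine
whether $\err$ occurs, by a rule that does not involve $a$. Since $f_g$ is
positive on the whole noise alphabet,
\begin{equation} \label{eq:change}
\pe_a=\pe_g\;\E_g\left[\left.\exp\left(\sum_{j=1}^n
\ln\frac{f_a(N_j)}{f_g(N_j)}\right)\,\right|\,\err\right].
\end{equation}

Define the noise power that accompanies an error on the test channel,
\[
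v=\E_g\left[\left.\frac1n\sum_{j=1}^nN_j^2\,\right|\,\err\right].
\]
The sum in \eqref{eq:change} is an affine function of $\sum_jN_j^2$. Its
conditional mean is therefore the mean it would have if the $N_j$ were drawn
from $f_v$, namely $nD(v\|g)-nD(v\|a)$. Jensen's inequality and
Lemma~\ref{lem:fano} now give, for every $a$,
\begin{equation} \label{eq:key}
\pe_a\;\geq\; q\,\exp\bigl(nD(v\|g)-nD(v\|a)\bigr).
\end{equation}

First put $a=v$ in \eqref{eq:key}.\footnote{For the AWGN channel,
$0<v<\infty$ because $\err$ has positive probability. For the BSC, if $v$ is
$0$ or $1$, let $a$ tend to $v$ from within $(0,1)$. The resulting
inequality \eqref{eq:first} is a form of Csisz\'ar's bound \cite{Csiszar}.}
The left side is at most $1$, so
\begin{equation} \label{eq:first}
nD(v\|g)\leq L.
\end{equation}

Next put $a=p$. Let $\lambda\geq0$ be the coefficient of $z^2$ in
$\ln(f_g(z)/f_p(z))$. The mean of this function under $f_v$ is
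$D(v\|p)-D(v\|g)$, and it differs from the mean $D(g\|p)$ under $f_g$ by
$\lambda(v-g)$. So
\begin{equation} \label{eq:second}
\pe_p\;\geq\; q\,\exp\bigl(-nD(g\|p)-n\lambda(v-g)\bigr).
\end{equation}

If $v\leq g$, then \eqref{eq:second} already implies \eqref{eq:bsc} and
\eqref{eq:awgn}. Otherwise we bound $v-g$ using \eqref{eq:first}.

\emph{The BSC.} Here $e^{-\lambda}=\frac{p(1-g)}{g(1-p)}$. By the definition
of $K(g)$, and by continuity if $v=1$, we have
$K(g)(v-g)^2\leq D(v\|g)\leq L/n$. Hence $n(v-g)\leq\sqrt{nL/K(g)}$, and
\eqref{eq:second} gives \eqref{eq:bsc}.

\emph{The AWGN channel.} Here $\lambda=\frac1{2p}-\frac1{2g}$. Write
$v=g(1+x)$, so that $\lambda(v-g)=\frac x2(\frac gp-1)$. Now
\eqref{eq:first} reads $x-\ln(1+x)\leq2L/n$. The left side is increasing for
$x>0$, so $x\leq x^*$, and \eqref{eq:second} gives \eqref{eq:awgn}.

Finally, write $x^*=u+u^2/2$ with $u>0$. Then $1+x^*\leq e^u$, so
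$u^2/2\leq x^*-\ln(1+x^*)=2L/n$. Thus $x^*\leq2\sqrt{L/n}+2L/n$, which is
\eqref{eq:xstar}.\footnote{This expression is familiar from the $\chi^2$
tail bound of Laurent and Massart \cite{LM}.} \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:fano}: errors on the test channel}

Use the test channel and measure entropies in bits. In the AWGN case, the
entropies of $Y_j$ and $Z_j$ are differential entropies. Then
\[
I(\mathbf{B};\mathbf{Y}|U)\leq\sum_{j=1}^m\bigl(H(Y_j)-H(Z_j)\bigr)
\leq mC(g).
\]
The last step uses $H(Y_j)\leq1$ for the BSC. For the AWGN channel it uses
$H(Y_j)\leq\frac12\log_2(2\pi e(\E[X_j^2]+g))$ and the concavity of the
logarithm. On the other hand, $\widehat{B}_i$ is a function of
$(\mathbf{Y},U)$ and $h_b$ is concave, so
\[
k-I(\mathbf{B};\mathbf{Y}|U)=H(\mathbf{B}|\mathbf{Y},U)
\leq\sum_{i=1}^kH(B_i\oplus\widehat{B}_i)\leq k\,h_b(\pe_g).
\]
Together these give $h_b(\pe_g)\geq1-C(g)/R$, and hence $\pe_g\geq q$.
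\hfill$\blacksquare$

\section{Analysis near capacity}

\subsection{Proof of Theorem~\ref{thm:gap}} \label{app:gaplower}

Take $q=\gap/\ln(1/\gap)$ if $\beta>1$ and $q=2\,\gap^\beta$ if
$\beta\leq1$. In both cases $L=\Theta(\ln(1/\gap))$. For small $\gap$,
define a test channel $g$ by $C(g)=R(1-h_b(q))$, so that \eqref{eq:q} holds.
Let $\Delta=g-p$. We have $C(p)-C(g)=\gap+Rh_b(q)$, where $h_b(q)=O(qL)$.
Since $C'(p)<0$, it follows that $\Delta=O(\gap)$ if $\beta>1$ and
$\Delta=O(\gap^\beta L)$ if $\beta\leq1$. In particular, $\Delta L\to0$.

As $\Delta\to0$, we have $D(g\|p)=O(\Delta^2)$ and $\lambda=O(\Delta)$. Set
$t=\Delta\sqrt{n/L}$. Taking logarithms in Theorem~\ref{thm:bsc} or
Theorem~\ref{thm:awgn} gives
\[
\ln\frac{q}{\gap^\beta}\leq c\left(n\Delta^2+\Delta\sqrt{nL}+\Delta L\right)
=cL(t^2+t)+o(1),
\]
where $c$ depends only on the true channel. If $\beta>1$, the left side is
$(\beta-1+o(1))L$, so $t=\Omega(1)$. If $\beta\leq1$, it is $\ln2$, so
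$t=\Omega(1/L)$. Substituting into $n=Lt^2/\Delta^2$ gives both claims.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:upper}} \label{app:gapupper}

It is noted in \cite{SG} that lossy compression allows rates above capacity.
We carry this out with a Hamming code. Write $C=C(p)$.

We use the random-coding bound \cite[Chs.~5 and 7]{Gallager}. For a codebook
of length $n$ and rate $R'$ drawn iid from the capacity-achieving input
distribution, the average block error probability under ML decoding is at
most $\exp(-n(E_0(\rho)-\rho R'\ln2))$ for every $\rho\in[0,1]$. For both
channels, $E_0$ is smooth with $E_0(0)=0$ and $E_0'(0)=C\ln2$. If
$R'\leq C-\Gamma$ with $\Gamma$ small, taking $\rho$ to be a small constant
multiple of $\Gamma$ gives the bound $\exp(-c'n\Gamma^2)$, where $c'>0$
depends only on the channel.

Let $R<C$ be rational and close to $C$, and let $M=2^s-1$ be the smallest
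number of this form with $M\geq2\,\gap^{-\beta}$. Take $T=\lceil AM/s\rceil$
groups of $M$ message bits, where $A$ is a large constant. Replace each
group by the nearest word of the Hamming code of length $M$. This changes at
most one bit, and the word is described by $M-s$ bits. Send all $T(M-s)$
description bits with a random code of length $n=\lfloor TM/C\rfloor$. For
large $s$, that code has rate
\[
\frac{T(M-s)}{n}\leq C\left(1+\frac1n\right)\left(1-\frac sM\right)
\leq C-\frac{Cs}{2M}.
\]
Since $n\geq AM^2/(2Cs)$, its block error probability is at most
$\exp(-c'ACs/8)$. This is below $1/M$ once $A$ is large enough. The
probability of bit error is then at most $2/M\leq\gap^\beta$, and each bit
is decoded from $n=O(M^2/s)=O(\gap^{-2\beta}/\ln(1/\gap))$ outputs.

The overall rate $TM/n$ is at least $C$. Using many such blocks and
appending idle channel uses lowers it to exactly $R$. Flipping the decoded
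bits at random raises the probability of error to exactly $\gap^\beta$.
Neither step changes $n$. \hfill$\blacksquare$

\end{document}
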